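\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\Lap}{\mathsf{Lap}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{The Round Complexity of Locally Private $k$-Core Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhulipala, Henzinger, Li, Liu, Sricharan and Zhu showed that the core numbers of an $n$-vertex graph can be estimated under $\eps$-local edge differential privacy (LEDP) with the optimal additive error $O(\eps^{-1}\log n)$, using $O(n)$ rounds of interaction. We determine, up to logarithmic factors, how much interaction is needed. For constant $\eps$ and every $r\le n$, the smallest additive error of an $r$-round algorithm is $\widetilde\Theta(\sqrt{n/r})$. A polynomial lower bound was previously known only for $r=1$. We also obtain the optimal error in $O(1+\eps n/\log n)$ rounds, and our lower bound shows that $n/\polylog n$ rounds are necessary for it.

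When a multiplicative error is allowed, there is a sharp threshold at $2$. For every constant $\eta>0$, factor $2+\eta$ with additive error $O(\eps^{-1}\log n)$ takes $O(\log n)$ rounds, improving on $O(\log^2 n)$. Factor $2-\eta$ with polylogarithmic additive error needs $n/\polylog n$ rounds.
\end{abstract}

\section{Introduction}

In the \emph{local} model of edge differential privacy, each vertex of a graph knows its own edges and talks to an untrusted curator over several rounds. The whole transcript must be differentially private. Messages may be arbitrarily long, so without privacy every graph problem takes one round. With privacy, a vertex can reveal only a limited amount about its neighborhood, and interaction tells it what is worth revealing. We quantify this effect for core decomposition.

Throughout, graphs are simple and have $n$ vertices, and $0<\eps\le1$. \emph{With high probability} means with probability $1-n^{-c}$, for any fixed $c$. Table~\ref{tab:results} summarizes the results, and Appendix~\ref{sec:related} discusses further related work.

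\paragraph{Exact $k$-Core Decomposition.}
The \emph{core number} $k(v)$ is the largest minimum degree of a subgraph containing $v$. An algorithm is \emph{$\phi$-approximate with additive error $\zeta$} if its estimates satisfy $k(v)-\zeta\le\hat k(v)\le\phi k(v)+\zeta$. It is \emph{exact} if $\phi=1$.

The main theorem of Dhulipala et al.~\cite{DHL25} is an exact $\eps$-LEDP algorithm with additive error $O(\eps^{-1}\log n)$ and $O(n)$ rounds. They show that this error is optimal, and that one-round algorithms have error $\Omega(\sqrt n)$ for constant $\eps$. Henzinger, Sricharan and Zhu~\cite{HSZ24}, who first proved the one-round bound, describe it as a first step towards a trade-off between accuracy and rounds. To our knowledge, even a two-round algorithm with error $O(\eps^{-1}\log n)$ had not been ruled out.

\medskip
\emph{Our contributions.} We find the whole trade-off. Two algorithms give the upper bounds.

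\begin{theorem}\label{thm:upper}
For every $1\le r\le n$, there is an exact $r$-round $\eps$-LEDP algorithm for $k$-core decomposition with additive error $O\big(\eps^{-1}(\sqrt{(n/r)\log n}+\log^2 n)\big)$, with high probability.
\end{theorem}

\begin{theorem}\label{thm:endpoint}
There is an exact $O(1+\eps n/\log n)$-round $\eps$-LEDP algorithm for $k$-core decomposition with additive error $O(\eps^{-1}\log n)$, with high probability.
\end{theorem}

Our main result is a matching lower bound. It holds even for the core number of a single vertex.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that the following holds for all large $n$. If an $r$-round $\eps$-LEDP algorithm estimates the core number of a fixed vertex within $\zeta$, with probability at least $2/3$ on every $n$-vertex graph, then
\[
r\,(\zeta+1)^2\ \ge\ n/\log^{C} n .
\]
\end{theorem}

Thus, for constant $\eps$, the optimal $r$-round error is $\sqrt{n/r}$ up to polylogarithmic factors, for every $r\le n$.

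\paragraph{Approximate $k$-Core Decomposition.}
Dhulipala et al.~\cite{DLR22} obtained factor $2+\eta$ in $O(\log n)$ rounds with additive error $O(\eps^{-1}\log^3n)$. In~\cite{DHL25} the error is reduced to $O(\eps^{-1}\log^2 n)$ in $O(\log n)$ rounds, and to the optimal $O(\eps^{-1}\log n)$ in $O(\log^2n)$ rounds. That paper also notes that $\mathsf P$-completeness~\cite{AM84} makes it hard to beat factor $2$ by adapting parallel algorithms. This does not give a lower bound, since the curator's computation is unrestricted.

\medskip
\emph{Our contributions.} We get the optimal error in $O(\log n)$ rounds, and prove unconditionally that factor $2$ is the limit for few rounds.

\begin{theorem}\label{thm:approx}
For constant $0<\eta\le1$, there is a $(2+\eta)$-approximate, $O(\log n)$-round $\eps$-LEDP algorithm for $k$-core decomposition with additive error $O(\eps^{-1}\log n)$, with high probability.
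\end{theorem}

\begin{theorem}\label{thm:lower2}
There is an absolute constant $C$ such that, for constant $0<\eta\le1$ and large $n$, every $\eps$-LEDP algorithm that is $(2-\eta)$-approximate with additive error $\zeta$ at a fixed vertex, with probability at least $2/3$, uses at least $n/((\zeta+1)\log n)^C$ rounds.
\end{theorem}

We do not optimize the logarithmic factors, and we do not determine the trade-off when $\eps$ is smaller than inverse polylogarithmic. The lower bounds are proved for pure differential privacy.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{cccc}
\toprule
\textbf{Apx. Factor} & \textbf{Additive Error} & \textbf{Rounds} & \textbf{Citation}\\
\midrule
$1$ & $O(\eps^{-1}\log n)$ & $O(n)$ & \cite{DHL25}\\
$1$ & $O(\eps^{-1}\log n)$ & $O(1+\eps n/\log n)$ & Theorem~\ref{thm:endpoint}\\
$1$ & $\widetilde O(\eps^{-1}\sqrt{n/r})$ & $r$ & Theorem~\ref{thm:upper}\\
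$1$ & $\Omega(\sqrt n)$ & $1$ & \cite{HSZ24,DHL25}\\
$1$ & $\widetilde\Omega(\sqrt{n/r})$ & $r$ & Theorem~\ref{thm:lower}\\
\midrule
$2+\eta$ & $O(\eps^{-1}\log n)$ & $O(\log^2 n)$ & \cite{DHL25}\\
$2+\eta$ & $O(\eps^{-1}\log n)$ & $O(\log n)$ & Theorem~\ref{thm:approx}\\
$2-\eta$ & $\polylog n$ & $\widetilde\Omega(n)$ & Theorem~\ref{thm:lower2}\\
\bottomrule
\end{tabular}
\caption{Bounds for $\eps$-LEDP core decomposition. Tildes hide factors polylogarithmic in $n$.}
\label{tab:results}
\end{table}

\section{Technical Overview}

\paragraph{Algorithms.}
Given a noisy adjacency matrix, the curator can run $w$ steps of peeling on its own, with degree error about $\sqrt w$. Between batches of $w=n/r$ steps, we refresh the degrees by continual counting, which was brought to this problem in~\cite{HSZ24}. The peeling order depends on the noise. However, until a vertex is peeled, the order does not depend on \emph{that vertex's} noise, and this is enough. Theorems~\ref{thm:endpoint} and~\ref{thm:approx} are short applications of the Multidimensional AboveThreshold (MAT) mechanism of~\cite{DHL25}.

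\paragraph{Chains of stages.}
Peeling can evaluate monotone circuits~\cite{AM84}. We build a chain of stages, each of which turns an input state into an output state using private edges. A stage that is not told its input cannot privately say anything useful about its output. As in pointer chasing~\cite{NW93}, an algorithm then advances by one stage per round.

\paragraph{Stages of size $\widetilde O(\zeta^2)$.}
For the tight bound, a stage may have only $\widetilde O(\zeta^2)$ vertices, and each peeling decision must withstand a change of $\zeta$ in a degree. The private edges then form a dense bipartite graph, and both sides of it can speak. We avoid analyzing their interaction by proving hardness even if one party holds the entire stage.

The stage stores random tables. The state selects entries of the tables, and the next state is read from inner products of these entries, modulo a number $P=\widetilde O(\zeta)$. We show that these residues are nearly uniform whenever the tables retain almost all of their entropy. Privacy preserves that entropy if a table has many more bits than the number of edges that encode it. We construct such an encoding by discrepancy rounding.

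\paragraph{Factors below $2$.}
Here we can afford stages of size polynomial in $\zeta\log n$, so the private edges can form disjoint stars. The output is secret-shared among independent parts of the stage, and a direct product argument shows that some share stays hidden.

\section{Differential Privacy Background}

A randomized map on graphs is \emph{$\eps$-edge differentially private} if adding or deleting one edge changes the probability of any event by a factor of at most $e^\eps$. Privacy parameters add under composition. We write $\Lap(b)$ for a Laplace variable of scale $b$.

\begin{fact}[see \cite{CSS11}]\label{fact:lap}
A sum of $t$ independent $\Lap(b)$ variables has absolute value $O(b(\sqrt{t\log n}+\log n))$, with high probability.
\end{fact}

\subsection{Local Edge Differential Privacy (LEDP)}

In each round, every vertex may broadcast a message. The message depends on its neighborhood, its private coins (which persist between rounds), and the transcript of the earlier rounds. The curator's instructions and output depend on the transcript and on public coins, which we regard as part of the transcript. The algorithm is \emph{$\eps$-LEDP} if the transcript is $\eps$-edge differentially private. This is the model of~\cite{HSZ24}, and it includes the algorithms of~\cite{DLR22,DHL25}. We write as if transcripts were discrete; in general, read densities for probabilities.

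Our lower bounds use two standard properties of a transcript, or a prefix of one, $\pi$.
\begin{itemize}
\item \emph{Product form.} Apart from the factor for the public coins, the probability of $\pi$ on $G$ is $\prod_v f_v(\pi,N_G(v))$. The factor $f_v$ depends on the last round of $\pi$ only through the message of $v$.
\item \emph{Group privacy.} Changing $d$ edges changes this probability by a factor of at most $e^{\eps d}$.
\end{itemize}

We use MAT in the following form, where $\deg_S(v)$ is the number of neighbors of $v$ in $S$.

\begin{fact}[{\cite[Section 4]{DHL25}}]\label{fact:mat}
Let each vertex $v$ secretly draw $\lambda_v\sim\Lap(4/\eps)$. In each round the curator names a set $S$ and a level $\kappa$. Each $v\in S$ reports \emph{low}, and stops for good, if $\deg_S(v)+\Lap(8/\eps)\le\kappa+\lambda_v$. This is $\eps$-LEDP. Over polynomially many rounds, with high probability, all reports are \emph{$\beta$-accurate} for some $\beta=O(\eps^{-1}\log n)$: vertices that report low have $\deg_S(v)\le\kappa+\beta$, and the other tested vertices have $\deg_S(v)>\kappa-\beta$.
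\end{fact}

\section{Round Elimination for LEDP}

A \emph{chain} has $R$ stages and states $z=(z_1,\dots,z_{R+1})$ in $\{0,1\}^H$. We fix $z_1=0$, and the other states are independent and uniform. Stage $i$ has data $Y_i$ from a finite set, which determine some edges inside a vertex set $V_i$. The sets $V_i$ are disjoint, and all other edges are fixed.

Given the states, the $Y_i$ are independent. Stage $i$ is either \emph{linked}, with $Y_i\sim\cP_{z_i,z_{i+1}}$, or \emph{detached}, with $Y_i\sim\cP_{z_i}$. The support of the linked law must lie within that of the detached law. In \emph{world $A$}, exactly the stages in $A\subseteq[R]$ are linked.

Let $F_i(y)$ be the product of the factors $f_v$ for $v\in V_i$ when $Y_i=y$. Linking stage $i$ multiplies the probability of $(z,\pi)$ by
\[
\rho_i=\E_{\cP_{z_i,z_{i+1}}}[F_i]\,\big/\,\E_{\cP_{z_i}}[F_i],
\]
whichever other stages are linked. Hence, for $i\notin A$, the total variation distance between the laws of $(z,\pi)$ in worlds $A$ and $A\cup\{i\}$ is $\E_A(1-\rho_i)_+$.

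\begin{lemma}\label{lem:rounds}
Fix an $r$-round algorithm and let $R=r+1$. Suppose that, for each $t\in[r]$, the laws of $(z,\pi)$ in worlds $[t-1]$ and $[t-1]\cup\{t+1\}$ are within distance $\xi$. Then in world $[R]$ the curator guesses the first bit of $z_{R+1}$ with probability at most $1/2+r\xi$.
\end{lemma}

\begin{proof}
Let $\pi_t$ be the first $t$ rounds, and let $e_t$ be the distance between the laws of $(z,\pi_t)$ in worlds $[t]$ and $[t+1]$. Then $e_0=0$. For $t\ge1$, let $\rho$ be the ratio $\rho_{t+1}$ for the prefix $\pi_t$. We have $e_t=\E_{[t]}(1-\rho)_+$, and the hypothesis gives $\E_{[t-1]}(1-\rho)_+\le\xi$.

The ratio $\rho$ is a function of $(z,\pi_{t-1},\sigma)$, where $\sigma$ consists of the round-$t$ messages of $V_{t+1}$. Stage $t+1$ is detached in both worlds $[t-1]$ and $[t]$. By the product form, the law of $\sigma$ given $(z,\pi_{t-1})$ is therefore the same in both. So the two laws of $(z,\pi_{t-1},\sigma)$ are at distance $e_{t-1}$. Since $0\le(1-\rho)_+\le1$, we get $e_t\le e_{t-1}+\xi$.

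Thus $e_r\le r\xi$. In world $[r]$, the state $z_{R+1}$ is independent of the graph.
\end{proof}

We will certify core numbers as follows.

\begin{observation}\label{obs:cert}
Orient $G$ acyclically and label each vertex \emph{live} or \emph{dead}. Suppose that each live vertex has at least $K_1$ live neighbors. Suppose also that, for each dead vertex, the number of live in-neighbors plus the out-degree is at most $K_0$. Then $k(v)\ge K_1$ for live $v$, and $k(v)\le K_0$ for dead $v$.
\end{observation}

\begin{proof}
The live vertices induce minimum degree at least $K_1$. In a subgraph containing a dead vertex, the first dead vertex in topological order has degree at most $K_0$.
\end{proof}

\section{LEDP $k$-Core Decomposition}

\subsection{Any Number of Rounds}

Let $w=\lceil n/r\rceil$ and $h=\lceil\log_2r\rceil+1$. The curator removes the vertices in an order $v_1,v_2,\dots$, divided into consecutive \emph{batches} of size $w$. It chooses batch $j$ after round $j$.
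\begin{enumerate}
\item In round $1$, each vertex releases its degree and each bit of its adjacency row, all with independent $\Lap(6/\eps)$ noise.
\item In round $j+1$, for each dyadic interval $I\subseteq[r]$ ending at $j$, each remaining vertex releases its number of neighbors in the batches indexed by $I$, with $\Lap(6h/\eps)$ noise.
\item While choosing batch $j$, let $S_t=V\setminus\{v_1,\dots,v_{t-1}\}$. For $v\in S_t$, the curator forms an estimate $\tilde d_t(v)$ of $\deg_{S_t}(v)$ from the values released by $v$. It starts with the noisy degree. It subtracts the noisy counts for at most $h$ dyadic intervals that partition $[j-1]$, and the noisy bits for the vertices already in batch $j$.
\item The curator lets $v_t$ minimize $\tilde d_t$ over $S_t$, and outputs $\hat k(v_t)=\max_{t'\le t}\tilde d_{t'}(v_{t'})$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A fixed transcript determines the batches. One edge changes two degrees, two bits and at most $2h$ counts, each by $1$. So the density of the transcript changes by a factor of at most $e^\eps$.

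For accuracy, draw all noise in advance and fix $v$. Consider the modified run in which $v$ is never eligible for removal. Its order depends only on $G$ and the noise of the other vertices. In that run, each error $\tilde d_t(v)-\deg_{S_t}(v)$ is therefore a sum of at most $w$ independent $\Lap(6/\eps)$ variables and at most $h$ independent $\Lap(6h/\eps)$ variables. The true run agrees with the modified run until $v$ is removed. By Fact~\ref{fact:lap} and a union bound, with high probability all estimates in the true run have error at most
\[
\beta=O\big(\eps^{-1}(\sqrt{w\log n}+\log^2n)\big).
\]

For $t'\le t$, the set $S_{t'}$ contains $v_t$ and induces minimum degree at least $\tilde d_{t'}(v_{t'})-\beta$. Hence $k(v_t)\ge\hat k(v_t)-\beta$. Conversely, take a subgraph of minimum degree $k(v_t)$ containing $v_t$, and let $v_{t'}$ be its first vertex to be removed. Then $t'\le t$ and $\tilde d_{t'}(v_{t'})\ge k(v_t)-\beta$.
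\end{proof}

\subsection{Optimal Error}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Take an integer $\beta=\Theta(\eps^{-1}\log n)$ for which Fact~\ref{fact:mat} holds. Start MAT with $S=V$ and $\kappa=0$. In each round, remove from $S$ the vertices that report low, and give them the estimate $\kappa$. If fewer than $\beta$ vertices were removed, increase $\kappa$ by $\beta$. Stop after $\lceil 2n/\beta\rceil+3$ rounds. Privacy follows from Fact~\ref{fact:mat}.

Assume that all reports are $\beta$-accurate. At most $n/\beta$ rounds fail to increase $\kappa$, and a round with $\kappa\ge n+\beta$ empties $S$. So every vertex is removed in time.

Let $v$ receive the estimate $\kappa$. The first removed vertex of a subgraph witnessing $k(v)$ shows that $k(v)\le\kappa+\beta$. If $\kappa>0$, consider the round after which the level rose to $\kappa$. Each survivor of that round had degree more than $\kappa-2\beta$ and lost fewer than $\beta$ neighbors. The survivors include $v$, so $k(v)>\kappa-3\beta$.
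\end{proof}

\subsection{Factor $2+\eta$ in $O(\log n)$ Rounds}

We peel at all scales in parallel. Larger scales tolerate more noise, so their privacy costs form a geometric series.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\gamma=\eta/10$ and $\kappa_j=(1+\gamma)^j\kappa_0$. For each $j\ge0$ with $\kappa_j\le n$, run a separate copy of MAT with parameter $\eps_j=c\log n/(\gamma\kappa_j)$. The constant $c$ is chosen so that the reports are $\gamma\kappa_j$-accurate with high probability. For a suitable $\kappa_0=O(\gamma^{-2}\eps^{-1}\log n)$, we have $\sum_j\eps_j\le\eps$.

Copy $j$ starts from $S=V$. For $\lceil\log_{1+\gamma}n\rceil+1$ rounds, it removes the vertices that report low at level $(2+3\gamma)\kappa_j$. Every $v$ with $k(v)>(2+4\gamma)\kappa_j$ survives.

We claim that no $v$ with $k(v)<\kappa_j$ survives; the argument is as in~\cite{BE10}. Let $A$ be the set of such vertices in the current $S$. In the exact peeling order~\cite{MB83}, core numbers are nondecreasing and each $u$ has at most $k(u)$ later neighbors. Thus every edge of $G[S]$ touching $A$ has its earlier endpoint in $A$, and $\sum_{u\in A}\deg_S(u)\le2\kappa_j|A|$. Survivors of a round have degree more than $(2+2\gamma)\kappa_j$. So $|A|$ shrinks by a factor of $1+\gamma$ per round, which proves the claim.

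Output $\hat k(v)=(2+4\gamma)\kappa_{j+1}$ for the last copy $j$ that $v$ survives. Then $k(v)\le\hat k(v)\le(2+4\gamma)(1+\gamma)k(v)\le(2+\eta)k(v)$. If $v$ survives no copy, output $0$; in this case $k(v)=O(\kappa_0)$.
\end{proof}

\section{Lower Bound for Exact Core Decomposition}

We now prove Theorem~\ref{thm:lower}. Assume that $r(\zeta+1)^2<n/\log^Cn$, where $C$ is a sufficiently large constant.

\subsection{The Data of a Stage}

We use a small absolute constant $\delta$ with $1/\delta$ an integer, and a large constant $b$ that is a power of two. They are fixed in Lemma~\ref{lem:gadget} and Section~\ref{sec:graph}, respectively. Set
\[
\ell=\lceil\log_2n\rceil,\qquad\Delta=\lfloor\zeta\rfloor+1,\qquad P=2\Delta\ell^3,\qquad s=P^2/\delta,\qquad D=4\ell .
\]
Let $q$ be the power of $4$ in $[\ell^4,4\ell^4)$. Let $m$ be the least odd integer with $N:=q^m\ge s/\delta^2$.

An \emph{address} is an element of $[q]^m\times[b]$. There are $L=bN=\Delta^2\ell^{O(1)}\le n$ addresses, so $m\le\ell$. A state is a tuple $z=(a_1,a_1',\dots,a_D,a_D')$ of addresses, written with $H=2D\log_2L\le8\ell^2$ bits.

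A \emph{table} assigns a bit to each address. A \emph{gadget} $Y$ consists of $s$ pairs of tables $(y_v,y'_v)$, and we put $Y(a,a')=\sum_{v=1}^s y_v(a)y'_v(a')$. The data of a stage are gadgets $Y^{j,d}$ for $j\in[H]$ and $d\in[D]$. Define
\[
S_j(z)=\sum_{d=1}^DY^{j,d}(a_d,a'_d).
\]
Bit $j$ of the next state will be $\lfloor2S_j(z)/P\rfloor\bmod2$.

\subsection{High-Entropy Data Hide the Next State}

For a random bit string $X$, the \emph{deficiency} $\dfc(X)$ is its relative entropy, in nats, with respect to the uniform distribution. The next lemma is a version of a bound of Rao and Yehudayoff~\cite{RY18}, and its proof follows theirs.

\begin{lemma}\label{lem:twosource}
For independent $X,X'\in\{0,1\}^s$ and real $\theta$,
\[
\big|\E e^{\ii\theta\langle X,X'\rangle}\big|^2\le\frac{64(\dfc(X)+\dfc(X')+1)}{s}+\exp\Big(-\frac{s\sin^2(\theta/2)}{50}\Big).
\]
\end{lemma}

\begin{proof}
Fix $X=x$, and let $g_v=\E[\exp(\ii\theta\sum_{u>v}x_uX'_u)\mid X'_{\le v}]$. Given $X'_{<v}$, let $p$ be the probability that $X'_v=1$. Let $A$ and $B$ be the values of $g_v$ when $X'_v=1$ and $X'_v=0$ (zero if undefined). Then $g_{v-1}=pe^{\ii\theta x_v}A+(1-p)B$, so
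\[
|g_{v-1}|^2=p|A|^2+(1-p)|B|^2-p(1-p)\,|e^{\ii\theta x_v}A-B|^2 .
\]
By the triangle inequality, $|e^{\ii\theta}A-B|+|A-B|\ge2|\sin(\theta/2)|\max(|A|,|B|)$. Hence some value of $x_v$ gives $|e^{\ii\theta x_v}A-B|\ge|\sin(\theta/2)|\max(|A|,|B|)$. Choose one such value, as a function of $x_{>v}$ and $X'_{<v}$.

Call $v$ \emph{good} if $x_v$ has the chosen value, and \emph{balanced} if $p\in[1/4,3/4]$. If $J$ indices are both good and balanced, iterating the identity gives
\[
|g_0|^2\le\E_{X'}\big(1-\tfrac3{16}\sin^2(\theta/2)\big)^J .
\]

Fix $X'$. For uniform $x$, the number of good indices is $\mathrm{Bin}(s,1/2)$, so it is below $s/4$ with probability at most $e^{-s/8}$. An event of uniform probability $p_0$ has probability at most $(\dfc(X)+1)/\ln(1/p_0)$ under $X$. So there are fewer than $s/4$ good indices with probability at most $8(\dfc(X)+1)/s$.

By the chain rule and Pinsker's inequality, the expected number of unbalanced indices is at most $8\dfc(X')$. It exceeds $s/8$ with probability at most $64\dfc(X')/s$. Outside these two events, $J\ge s/8$. Finally, $|\E e^{\ii\theta\langle X,X'\rangle}|^2\le\E_X|g_0|^2$.
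\end{proof}

The two halves of a gadget need not be independent. We make them nearly so by conditioning on a few entries, as in correlation rounding~\cite{RT12}. Let $\Theta=\{2\pi t/P:1\le t<P\}$.

\begin{lemma}\label{lem:gadget}
The following holds if $\delta$ is a small enough absolute constant. Let $Y$ be a random gadget with $\dfc(Y)\le\delta sL$, let $\theta\in\Theta$, and let $c(a,a')$ be fixed complex numbers of modulus $1$. Then $\Phi=\E_{a,a'}\,c(a,a')e^{\ii\theta Y(a,a')}$ satisfies $\E_Y|\Phi|\le1/4$.
\end{lemma}

\begin{proof}
Put $X_a=(y_v(a))_{v\le s}$ and $X'_{a'}=(y'_v(a'))_{v\le s}$. Let $T=s/\delta\le\delta L$, and choose independent uniform addresses $e_1,\dots,e_T$. Let $Z_t$ consist of the signs of $\operatorname{Re}\Phi$ and $\operatorname{Im}\Phi$, the addresses $e_1,\dots,e_t$, and the vectors $X'_{e_1},\dots,X'_{e_t}$. For each $a$, the chain rule gives
\[
\sum_{t=0}^{T-1}\E_{a'}I(X_a;X'_{a'}\mid Z_t)\le s .
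\]
So some $Z=Z_t$ has $\E_{a,a'}I(X_a;X'_{a'}\mid Z)\le\delta$.

Conditioning on $Z$ raises the expected deficiency of $Y$ by at most $Ts+2\le\delta sL+2$. By subadditivity of entropy, the conditional deficiencies satisfy
\[
\E_{Z,a,a'}\big[\dfc(X_a\mid Z)+\dfc(X'_{a'}\mid Z)\big]\le3\delta s .
\]
Given $Z$, replace $X_a$ and $X'_{a'}$ by independent vectors with the same marginals, and bound the change by Pinsker's inequality. Then apply Lemma~\ref{lem:twosource}, noting that $s\sin^2(\theta/2)\ge4s/P^2=4/\delta$. With Jensen's inequality, this gives
\[
\E_{Z,a,a'}\big|\E[e^{\ii\theta Y(a,a')}\mid Z]\big|\le\sqrt{2\delta}+\big(256\delta+e^{-2/(25\delta)}\big)^{1/2}=O(\sqrt\delta).
\]
Since $Z$ fixes both signs, $\E|\Phi|\le2\E_Z|\E[\Phi\mid Z]|=O(\sqrt\delta)$.
\end{proof}

Call a distribution on the data of a stage \emph{flat} if changing one gadget changes the probability by a factor of at most $e^{\delta sL}$.

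\begin{lemma}\label{lem:flat}
Under a flat distribution, the distance of $(S_j(z)\bmod P)_{j\in[H]}$ from uniform, averaged over all states $z$, is at most $n^{-2}$.
\end{lemma}

\begin{proof}
Fix $j$ and condition on all gadgets with a different first index. Let $\tilde Y$ be an independent copy of the remaining gadgets. For $\theta\in\Theta$,
\[
\E_z\big|\E e^{\ii\theta S_j(z)}\big|^2=\E_{Y,\tilde Y}\prod_{d=1}^D\E_{a,a'}e^{\ii\theta(Y^{j,d}(a,a')-\tilde Y^{j,d}(a,a'))}.
\]
Given $\tilde Y$ and all other gadgets, $Y^{j,d}$ has deficiency at most $\delta sL$, by flatness. Applying Lemma~\ref{lem:gadget} to one factor at a time bounds the right side by $4^{-D}$. By Fourier inversion, the average distance of $S_j(z)\bmod P$ from uniform is at most $P2^{-D}$ under this conditioning. Summing over $j$ bounds the joint distance by $HP2^{-D}\le n^{-2}$.
\end{proof}

\subsection{Encoding a Table with Few Edges}

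We need the partial coloring lemma of Lovett and Meka. The form below follows from theirs by letting the approximation parameter tend to zero and using compactness.

\begin{fact}[{\cite[Theorem 4]{LM15}}]\label{fact:lm}
Let $x_0\in[-1,1]^{N'}$, let $v_j\in\mathbb R^{N'}$, and let $\lambda_j\ge0$ satisfy $\sum_je^{-\lambda_j^2/16}\le N'/16$. There is $x\in[-1,1]^{N'}$ with at least half of its entries in $\{\pm1\}$, such that $|\langle x-x_0,v_j\rangle|\le\lambda_j\|v_j\|_2$ for all $j$.
\end{fact}

Let $J_q$ be the $q\times q$ all-ones matrix, and let $h=(J_4-2I)^{\otimes\log_4q}$. This is a symmetric $\pm1$ matrix with $h^2=qI$, and it commutes with $J_q$. For $x,p\in[q]^m$, put
\[
Q(x,p)=\Maj\big(h(x_1,p_1),\dots,h(x_m,p_m)\big)\in\{\pm1\}.
\]
A product in place of the majority would give a Hadamard matrix. We use the majority because a single vertex can compute it.

\begin{lemma}\label{lem:round}
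There are an absolute constant $C_0$ and a number $\Lambda$ with $\sqrt{N/m}\le\Lambda\le C_0\sqrt N$ such that, for all but an $n^{-\omega(1)}$ fraction of $\sigma\in\{\pm1\}^N$, some $c\in\mathbb Z^N$ satisfies
\[
\|Qc-\Lambda\sigma\|_\infty\le\Lambda/10,\qquad\|c\|_2\le C_0\sqrt N,\qquad\|c\|_\infty\le\ell .
\]
\end{lemma}

\begin{proof}
Let $\chi=h^{\otimes m}$ and $\Pi=(I-J_q/q)^{\otimes m}$. These matrices commute, and $\chi^2=NI$. The matrix $\Pi$ projects onto the space $\mathcal V$ of vectors that sum to zero on each of the $mN/q$ axis-parallel lines of $[q]^m$.

The top Fourier coefficient $\kappa$ of majority has $|\kappa|=2^{1-m}\binom{m-1}{(m-1)/2}\ge1/\sqrt{2m}$; see~\cite[Section 5.3]{OD14}. Every other Fourier term of $Q(x,p)$ is independent of some coordinate of $p$. Hence $Qc=\kappa\chi c$ for $c\in\mathcal V$.

For a constant $C_1\ge2$ chosen below, set
\[
\Lambda=C_1|\kappa|\sqrt N,\qquad c_0=\operatorname{sign}(\kappa)\,C_1N^{-1/2}\chi\Pi\sigma .
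\]
Then $c_0\in\mathcal V$, $Qc_0=\Lambda\Pi\sigma$, and $\|c_0\|_2\le C_1\sqrt N$. Rows of $I-\Pi$ have squared norm at most $m/q\le\ell^{-3}$, and rows of $N^{-1/2}\chi\Pi$ have norm at most $1$. By Hoeffding's inequality, all but an $n^{-\omega(1)}$ fraction of $\sigma$ satisfy $\|\sigma-\Pi\sigma\|_\infty\le1/20$ and $\|c_0\|_\infty\le\ell-1$.

We round each entry of $c_0$ to an adjacent integer. While the number $N'$ of fractional entries is at least $32mN/q$, apply Fact~\ref{fact:lm} to these entries, with their unit intervals rescaled to $[-1,1]$. Use $\lambda=0$ for the $mN/q$ line sums, and $\lambda=4\sqrt{\ln(32N/N')}$ for the $N$ rows of $\chi$. Each group contributes at most $N'/32$ to the sum in the hypothesis.

Each step lies in $\mathcal V$, at least halves $N'$, and changes each entry of $\chi c$ by at most $4\sqrt{N'\ln(32N/N')}$. These changes sum to $O(\sqrt N)$, so the entries of $Qc$ change by $O(|\kappa|\sqrt N)$ in total. Round the remaining entries independently and without bias. By Hoeffding's inequality, some outcome changes each entry of $Qc$ by $O(\sqrt{(mN/q)\ln N})=O(|\kappa|\sqrt N)$.

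Thus $\|Q(c-c_0)\|_\infty\le C_2|\kappa|\sqrt N$, where $C_2\ge1$ does not depend on $C_1$. Take $C_1=20C_2$ and $C_0=C_1+1$.
\end{proof}

We now let $b$ such vectors share their edges. A \emph{bank} has a \emph{column} for each triple $(p,u,g)\in[q]^m\times\{\pm1\}^b\times[2\ell]$. This column is \emph{on} at address $(x,i)$ if $u_iQ(x,p)=1$. The bank also has $W=\lceil C_0\sqrt b\,N\rceil$ columns that are always on.

A table $y$ is \emph{encodable} if Lemma~\ref{lem:round} holds for each of the $b$ vectors $\sigma_i=2y(\cdot,i)-1$. The complement of an encodable table is encodable.

\begin{lemma}\label{lem:enc}
For each encodable table $y$, there is a set $\Enc(y)$ of at most $2W$ columns such that, at every address $a$, the number of them that are on is within $\Lambda/10$ of $W+\Lambda(2y(a)-1)$.
\end{lemma}

\begin{proof}
Let $c_i$ be the vector for $\sigma_i$, and put $w(p)=\max_i|c_i(p)|\le\ell$. By Cauchy--Schwarz, $\sum_pw(p)\le\sqrt N(\sum_i\|c_i\|_2^2)^{1/2}\le W$. For each $p$, choose $2w(p)$ columns with first index $p$, of which exactly $w(p)+c_i(p)$ have $u_i=1$, for every $i$. The third index allows sign vectors to repeat. Add $W-\sum_pw(p)$ always-on columns. At address $(x,i)$, exactly $W+(Qc_i)(x)$ of the chosen columns are on.
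\end{proof}

For other tables, set $\Enc(y)=\emptyset$. The point of the lemma is that a table has $bN$ bits but uses only $O(\sqrt b\,N)$ columns.

\subsection{The Graph}\label{sec:graph}

We describe a directed acyclic network in which each vertex has a label and a fixed integer \emph{threshold} $\tau(v)\ge-\Delta$. A vertex is \emph{consistent} if one of the following holds:
\begin{itemize}
\item it is live and has at least $\tau(v)+\Delta$ live neighbors;
\item it is dead, and its number of live in-neighbors plus its out-degree is at most $\tau(v)-\Delta$.
\end{itemize}
Let $K$ be the largest threshold. To obtain $G$, add a live clique on $K+\Delta+1$ vertices, give each network vertex $K-\tau(v)$ in-neighbors in this clique, and forget the orientation. If the network is consistent, Observation~\ref{obs:cert} gives
\begin{equation}\label{eq:gap}
k(v)\ge K+\Delta\ \text{ for live }v,\qquad k(v)\le K-\Delta\ \text{ for dead }v .
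\end{equation}

A stage is made of cells, columns and rows. It has $2D$ banks, one for each address in the state, and $2HDs$ rows. Put $M=2HDs+2\Delta$.

\paragraph{Cells.}
A \emph{cell} consists of three blocks with a common label, and all edges from $B_0$ to $B_1$ and from $B_1$ to $B_2$. The vertices of $B_0$ have the same in-neighbors, called the \emph{inputs}. The block $B_2$ is the \emph{output}. We take
\[
|B_0|=2\Delta,\qquad|B_1|=M'+2\Delta,\qquad|B_2|=M,
\]
where $M'$ bounds the out-degree of every output vertex. Outputs will feed only columns and blocks $B_0$, so $M'$ does not depend on $|B_1|$.

For a cell with \emph{cut-off} $t$, the three thresholds are $t+|B_1|$, $M+\Delta$ and $M'+\Delta$. The cell is consistent if it is live with at least $t+\Delta$ live inputs, or dead with at most $t-\Delta$ live inputs.

Since $M\ge2\Delta$, a cell fed by the outputs of other cells can compute their AND or OR. A cell with no inputs and cut-off $\pm\Delta$ is a constant. So cells can evaluate any Boolean circuit, provided each input bit comes with its complement. Each state bit is represented by two complementary cells, which are constants for $z_1$.

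\paragraph{Columns.}
Consider a bank whose address in the current state is $(x,i)$. For each $f\in[m]$, $p'\in[q]$ and $u\in\{\pm1\}^b$, compute a cell that is live exactly when $u_ih(x_f,p')=1$. This condition depends on $\log_2(qb)$ state bits, so it takes $\ell^{O(1)}$ cells.

Column $(p,u,g)$ is a single vertex fed by the outputs of the $m$ cells $(f,p_f,u)$. It has threshold $(m+1)M/2-\Delta$ and is labelled live when it is on, that is, when a majority of these cells are live. Its out-neighbors are rows, so its out-degree is at most $M-2\Delta$ and it is consistent. Always-on columns are live and have threshold $-\Delta$.

\paragraph{Rows.}
For each pair of tables $(y_v,y'_v)$ in $Y^{j,d}$ there are two row vertices. The \emph{positive} row has in-neighbors $\Enc(y_v)$ in the bank of $a_d$ and $\Enc(y'_v)$ in the bank of $a'_d$. It has threshold $\lfloor2W+\Lambda\rfloor$, and is live when $y_v(a_d)y'_v(a'_d)=1$. The \emph{negative} row uses the complemented tables, has threshold $\lfloor2W-\Lambda\rfloor$, and has the opposite label.

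If the tables are encodable, Lemma~\ref{lem:enc} shows that the number of live in-neighbors of a row is on the correct side of its threshold by at least $0.8\Lambda-1$.

Only the edges between columns and rows depend on the data, so we let $V_i$ be the columns and rows of stage $i$. Changing one gadget changes at most $16sW$ edges. We fix $b\ge(32C_0/\delta)^2$, so that
\begin{equation}\label{eq:budget}
16sW\le\delta sL .
\end{equation}

\paragraph{Reading the next state.}
For each $j$, and each multiple $t$ of $P/2$ within distance $\ell\sqrt{Ds}+P$ of $Ds/4$, add two cells. The first has cut-off $t$, and its inputs are the positive rows with index $j$, of which $S_j(z)$ are live. The second has cut-off $Ds-t$, and its inputs are the corresponding negative rows. The first is labelled live if $S_j(z)>t$, and the second has the opposite label.

There are $O(\ell^{3/2})$ values of $t$, so rows have out-degree $O(\Delta\ell^{3/2})$. As $\Lambda\ge\sqrt{N/m}\ge2\Delta\ell^{5/2}$, rows with encodable tables are consistent. Suppose that
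\begin{equation}\label{eq:typical}
|S_j(z)-Ds/4|\le\ell\sqrt{Ds}
\end{equation}
and that $S_j(z)$ is at distance at least $\Delta$ from every multiple of $P/2$. Then the new cells are consistent. An OR of ANDs of them computes $\lfloor2S_j(z)/P\rfloor\bmod2$, and likewise its complement. These are the cells for bit $j$ of the next state.

\paragraph{Size.}
A stage has $\ell^{O(1)}$ cells and $\Delta^2\ell^{O(1)}$ columns and rows. Therefore $M'$, $K$ and the number of vertices in a stage are all $\Delta^2\ell^{O(1)}$. For large $C$, a chain of $R=r+1$ stages and the clique fit within $n$ vertices. We pad with isolated vertices.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The detached law is the uniform distribution $U$ on the data. The linked law $\cP_{z,z'}$ is $U$ conditioned on the event
\[
\cE(z,z')=\big\{\,S_j(z)\bmod P\ \in\ z'_jP/2+[\Delta,\,P/2-\Delta]\ \text{ for all }j\,\big\}.
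\]
For fixed $z$, these events are disjoint. Under $U$, the $S_j(z)$ are independent $\mathrm{Bin}(Ds,1/4)$ variables, whatever $z$ is. Lemma~\ref{lem:flat} applies to $U$, so
\begin{equation}\label{eq:mass}
U(\cE(z,z'))\ge(1/2-\ell^{-3}-n^{-2})^H\ge2^{-H-1}.
\end{equation}

We check the hypothesis of Lemma~\ref{lem:rounds}. In world $[t-1]$, the pair $(z_{t+1},z_{t+2})$ is uniform and independent of the graph and the transcript. Given the transcript, the law $\mu$ of $Y_{t+1}$ is proportional to $F_{t+1}$. It is flat by group privacy and~\eqref{eq:budget}. We have $\rho_{t+1}=\mu(\cE)/U(\cE)$, where $\cE=\cE(z_{t+1},z_{t+2})$. For every transcript, \eqref{eq:mass} and Lemma~\ref{lem:flat}, applied to both $U$ and $\mu$, give
\[
\E_{z,z'}\Big(1-\frac{\mu(\cE(z,z'))}{U(\cE(z,z'))}\Big)_+\le2\,\E_z\sum_{z'}\big(U(\cE(z,z'))-\mu(\cE(z,z'))\big)_+\le4n^{-2}.
\]
So in world $[R]$, the first bit of $z_{R+1}$ can be guessed with probability at most $1/2+4/n$.

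On the other hand, in world $[R]$ the law of $Y_i$ given $z_i$ is at most $2U$, by~\eqref{eq:mass}. Hence, with probability $1-o(1)$, all tables are encodable and~\eqref{eq:typical} holds in every stage. In that case the network is consistent and its state cells hold $z_1,\dots,z_{R+1}$.

Place the fixed vertex in the cell for the first bit of $z_{R+1}$. Since $\zeta<\Delta$, \eqref{eq:gap} shows that comparing the estimate with $K$ recovers this bit with probability $2/3-o(1)$. This is a contradiction.
\end{proof}

\section{Lower Bound for Factors Below $2$}

We now prove Theorem~\ref{thm:lower2}. Assume that $r<n/((\zeta+1)\log n)^C$ for a sufficiently large $C$. Let $\ell=\lceil\log_2n\rceil$ and $\Delta=\lceil(2\zeta+2)/\eta\rceil$. Then $(2-\eta)(\Delta+1)+\zeta<2\Delta-\zeta$, so the algorithm distinguishes core number at most $\Delta+1$ from core number at least $2\Delta$. We use Observation~\ref{obs:cert} with $K_0=\Delta+1$ and $K_1=2\Delta$.

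\subsection{The Graph}

\paragraph{Gates and wires.}
A \emph{gate} is a set of $\Delta^2$ vertices with a common label. Each has one out-neighbor. Each has at least $2\Delta$ live in-neighbors if the gate is live, and at most $\Delta$ if it is dead. A \emph{wire} is a set of vertices with a common label. Each has exactly $2\Delta$ in-neighbors, all with that label, and at most one out-neighbor.

A gate can be copied to a wire of any size $w\ge\Delta$, through layers of sizes $\Delta,\Delta+1,\dots,2w$ that all carry its label. The gate is split into $\Delta$ groups of size $\Delta$, each feeding one vertex of the first layer. Each vertex of a later layer has $\Delta$ in-neighbors in the preceding layer, and each wire vertex has $2\Delta$ in-neighbors in the last layer. Assigning these in-neighbors cyclically gives every layer vertex out-degree $\Delta$ or $\Delta+1$. All these vertices satisfy Observation~\ref{obs:cert}.

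A gate computes the AND of two wires if each of its vertices is fed by $\Delta$ unused vertices from each wire. With $2\Delta$ from each wire, it computes the OR. Constant gates have no inputs, or are fed by a live clique on $2\Delta+1$ vertices. So a circuit of size $g$, given its inputs and their complements, can be evaluated onto wires of size $w$ using $(g\Delta w)^{O(1)}$ vertices.

\paragraph{A stage.}
Set $D=2\ell$, $H=4\Delta\ell D$, $J=2\Delta^2H$ and $s=2048\Delta J^2$. A state consists of $D$ \emph{seeds}, each a polynomial of degree less than $4\Delta$ over $\mathbb F_{2^\ell}$. Embed $[2\Delta]\times[s]$ in this field. The first bits of the values of seed $d$ give signs $\sigma_d(i,w)\in\{\pm1\}$. These signs are $4\Delta$-wise independent for a uniform seed, and each is a parity of state bits.

For each $d\in[D]$ and $j\in[H]$, there is a \emph{share} $\beta_{d,j}\in\{0,1\}$, together with two gates labelled by $\beta_{d,j}$ and its complement. The vertices of these gates are the \emph{rows}, and $J$ rows belong to each $d$.

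Each row has its own \emph{columns} $(i,w,u)\in[2\Delta]\times[s]\times\{\pm1\}$. A column is a wire vertex computed from the input state, and is live exactly when $\sigma_d(i,w)=u$. For each $i$, the row picks as an in-neighbor a uniformly random column that has first index $i$ and the row's own label. Finally, a circuit computes the output bits $\bigoplus_d\beta_{d,j}$.

The data are the shares and the picks, and $V_i$ is the set of rows and columns of stage $i$. In the detached law the shares are uniform. In the linked law they are uniform subject to $\bigoplus_d\beta_{d,j}=z'_j$ for every $j$. A stage has $(\Delta\ell)^{O(1)}$ vertices, so $R=r+1$ stages fit.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:lower2}]
In world $[R]$, the algorithm recovers the first bit of $z_{R+1}$ with probability at least $2/3$. It therefore suffices to verify the hypothesis of Lemma~\ref{lem:rounds} with $\xi=H4^{-D}\le n^{-3}$.

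Fix the data of all stages except $t+1$, and all states except $z_{t+1}$. Stage $t$ is detached, so the seeds in $z_{t+1}$ remain independent and uniform. We impose the $H$ parity constraints of stage $t+1$ one at a time. At step $j$, we also fix all shares with a different second index. We show that the step changes the law of $(z_{t+1},\pi)$ by at most $4^{-D}$.

In a \emph{reference} experiment, each row picks, for each $i$, a uniform column $(i,w_i,u_i)$, regardless of labels. Each column has only one possible row neighbor. By the product form, the picks of different rows are therefore independent given $\pi$.

Let $\nu$ be the law of one row's picks given $\pi$. Changing one pick changes two edges, so it changes $\nu$ by a factor of at most $e^{2\eps}\le8$. In particular, given the other picks, $w_i$ takes any one value with probability at most $8/s$.

Write the row's label as $\lambda=\pm1$, with $+1$ for live. Its true law has density $\prod_i(1+\lambda u_i\sigma_d(i,w_i))$ with respect to the reference law. Let $X$ be the expectation of this density under $\nu$. Over a uniform seed, $\E X=1$ and
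\[
\E X^2=\E_{\nu\times\nu}\prod_{i=1}^{2\Delta}\big(1+u_iu'_i\mathbf 1[w_i=w'_i]\big)\le(1+8/s)^{2\Delta}\le1+32\Delta/s .
\]
Hence $\E|X-1|\le1/(8J)$.

Let $X_d^\beta$ be the product of these quantities over the $J$ rows of $d$, when $\beta_{d,j}=\beta$. Let $\bar X_d$ be its average over the seed and $\beta$. For nonnegative numbers, $1-\prod x_i\le\sum(1-x_i)_+$. Thus $\E(1-X_d^\beta)_+\le1/8$, and for every $\pi$,
\[
\E_{\mathrm{seed}}\frac{|X_d^0-X_d^1|}{2}\le\E_{\mathrm{seed},\beta}|X_d^\beta-1|=\bar X_d-1+2\E_{\mathrm{seed},\beta}(1-X_d^\beta)_+\le\bar X_d-\frac34 .
\]

Without the $j$th constraint, $(z_{t+1},\pi)$ has density $\prod_d(X_d^0+X_d^1)/2$ with respect to the reference experiment. The constraint adds $\pm\prod_d(X_d^0-X_d^1)/2$ to this density. The distance is therefore at most $\E_{\mathrm{ref}}\prod_d(\bar X_d-3/4)$.

For any $A\subseteq[D]$, the product $\prod_{d\in A}\bar X_d$ is the density of $\pi$ when only the rows belonging to $A$ follow their true law, with uniform seeds and uniform $j$th shares. Its reference expectation is $1$. Expanding the product now gives $\E_{\mathrm{ref}}\prod_d(\bar X_d-3/4)=4^{-D}$, as required.
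\end{proof}

\appendix
\section{Related Work}\label{sec:related}

Private core decomposition was introduced in~\cite{DLR22}. The results of~\cite{DHL25} build on~\cite{DLL23}, which used a multidimensional sparse vector technique, and on~\cite{HSZ24}, which used binary-tree counting~\cite{DNPR10,CSS11}. Our Theorem~\ref{thm:upper} adds batches to the second approach, and Theorems~\ref{thm:endpoint} and~\ref{thm:approx} reschedule the first. Mundra et al.~\cite{MPSL25} give practical algorithms with error bounds in terms of the maximum degree.

Joseph, Mao and Roth~\cite{JMR20} used pointer chasing to separate numbers of rounds in sequentially interactive local privacy, where each user speaks once. Our lower bounds allow every vertex to speak in every round, and each private edge is known to two speakers. Chen and Peng~\cite{CP26} study the role of interaction in LEDP subgraph counting. Blin et al.~\cite{BCF26} prove round lower bounds for core numbers in the non-private CONGEST model, where the obstacle is limited bandwidth.

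Several ingredients of our lower bounds have earlier sources. The simulation of circuits by peeling is due to Anderson and Mayr~\cite{AM84}; our gadgets make it robust to additive error. McGregor et al.~\cite{MMP10} used the near-uniformity of inner products modulo an integer to prove lower bounds for two-party differential privacy. The rounding in Lemma~\ref{lem:round} is the iterated partial coloring of Spencer~\cite{Spe85} and Lovett and Meka~\cite{LM15}, with additional exact constraints.

\end{document}
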